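\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the $\sigma$ finiteness of $p$ harmonic measures
in space when $p\geq n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akman, Lewis and Vogel proved that the measure attached to a positive $p$
harmonic function vanishing on part of the boundary of an open set in $\R^n$ is
carried by a set of $\sigma$ finite $H^{n-1}$ measure, provided that $p>n$, or
that $p=n$ and the boundary is uniformly fat. We give a short proof of their
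theorem in full. It needs no stopping time, no modification of the domain and no
boundary regularity of the gradient. The main step is to test the differential
inequality for $\log|\nabla u|$ against one explicit function.
\end{abstract}

\section{Introduction}

Throughout, $n\geq2$. We write $\lan\cdot,\cdot\ran$ for the inner product of
$\R^n$, $B(x,r)$ for an open ball, $d(x,E)$ for the distance from $x$ to $E$, and
$t^+=\max(t,0)$. The Sobolev spaces $W^{1,p}$ and $W^{1,p}_0$ have their usual
meaning. A set $E$ is \emph{locally $(n,r_0)$ uniformly fat} if there is
$\beta>0$ such that, for all $z\in E$ and $0<r\leq r_0$,
\[
 \int|\nabla\phi|^n\,dx\geq\beta
 \quad\text{whenever }\phi\in W^{1,n}_0(B(z,2r))
 \text{ and }\phi\equiv1\text{ on }E\cap\bar B(z,r).
\]

Let $O\subset\R^n$ be open, let $\hat z\in\partial O$ and $\rho>0$, and put
\[
 B_0=B(\hat z,\rho),\qquad \Omega=O\cap B_0,\qquad \Gamma=\partial O\cap B_0 .
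\]
Let $u\in W^{1,p}(\Omega)$ be positive and $p$ harmonic. With the abbreviation
$A=|\nabla u|^{p-2}\nabla u$, this means that
\begin{equation}\label{weak}
 \int_\Omega\lan A,\nabla\theta\ran\,dx=0
 \qquad\text{for all }\theta\in W^{1,p}_0(\Omega).
\end{equation}
Suppose that $u$ vanishes on $\Gamma$ in the Sobolev sense, that is,
$u\phi\in W^{1,p}_0(\Omega)$ for all $\phi\in C_0^\infty(B_0)$. Extended by zero,
$u$ is a subsolution in $W^{1,p}(B_0)$, and there is a positive Radon measure
$\mu$ on $B_0$, carried by $\Gamma$, with
\begin{equation}\label{mu}
 \int_\Omega\lan A,\nabla\phi\ran\,dx=-\int\phi\,d\mu
 \qquad\text{for all }\phi\in C_0^\infty(B_0)
\end{equation}
(see \cite[Chapter 21]{HKM}). By mollification, \eqref{mu} also holds for
Lipschitz $\phi$ with compact support in $B_0$. Our purpose is to give a new proof
of the main theorem of \cite{ALV1}.

\begin{theorem}[Akman, Lewis, Vogel]\label{main}
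Let $n\leq p<\infty$ and let $u,\mu$ be as above. When $p=n$, assume also that
$\Gamma$ is locally $(n,r_0)$ uniformly fat. Then $\mu$ is concentrated on a set
of $\sigma$ finite $H^{n-1}$ measure.
\end{theorem}

Here $H^\alpha(E)$ is the limit, as $\epsilon\to0$, of the infimum of
$\sum r_j^\alpha$ over all coverings of $E$ by balls of radii $r_j<\epsilon$. The
Hausdorff dimension of a measure is the infimum of those $\alpha$ for which it is
carried by a Borel set of $H^\alpha$ measure zero. Thus we have

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, the Hausdorff dimension of $\mu$ is
at most $n-1$.
\end{corollary}

The model case is harmonic measure in the plane. Simply connected domains were
treated by Makarov \cite{M} and Pommerenke \cite{P}. For general plane domains,
Jones and Wolff \cite{JW} showed that the dimension is at most one, and Wolff
\cite{W93} obtained $\sigma$ finite length. For harmonic measure in $\R^3$ the
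corresponding statements are false \cite{W95}. For $p\neq2$ the planar theory was
developed in \cite{BL,LNP,L15}, and Lewis, Nystr\"om and Vogel \cite{LNV} proved
Theorem \ref{main} for sufficiently flat Reifenberg domains.

The only proofs we know in full generality are that of \cite{ALV1} and its
extension to other equations in \cite{ALV2}. Both follow a scheme from
\cite{JW,W93}. One passes to a doubling scale, removes a family of stopping time
balls from the domain, and solves a new Dirichlet problem. One then estimates
$\int|\nabla u'|^{p-1}\,|\log|\nabla u'||\,dH^{n-1}$ over the new boundary, where
$u'$ is the new solution. This requires regularity of $\nabla u'$ up to the
boundary and integrability of weighted second derivatives near the intersections
of the spheres. Finally the estimate is transferred back to $\mu$, and the theorem
is deduced by an exhaustion and a choice of gauge function.

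The proof below has none of these steps. What it shares with the earlier work is
the linearized operator
\begin{equation}\label{L}
 L=\nabla\cdot(b\,\nabla\,\cdot\,),\qquad
 b=|\nabla u|^{p-2}\bigl(I+(p-2)\,\nu\otimes\nu\bigr),\qquad
 \nu=\nabla u/|\nabla u|,
\end{equation}
and the inequality $L\log|\nabla u|\geq0$ for $p\geq n$. Suppose that $\mu$ has
$(n-1)$ dimensional density zero, uniformly, on a compact set $K$. Then $\nabla u$
tends to zero as $K$ is approached within a sawtooth region. So
$\log(1/|\nabla u|)$ is a supersolution in that region which tends to $+\infty$
at $K$. We show that such a supersolution prevents any flux of $A$ from leaving
$K$. On the other hand this flux is at least $\mu(K)$, up to an error controlled
by the mass of $\mu$ near $K$ but off $K$. Hence $\mu(K)=0$.

Several of the ideas involved are old. Pairing $u$ with $\log|\nabla u|$ in
Green's formula goes back to \cite{C,JW}. Excluding a degenerate nontangential
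limit of the derivative by means of a sawtooth region is the idea of the
Lusin--Privalov uniqueness theorem, and arguments of that type lie behind the
special cases in \cite{P,LNV}. Our test function is a variant of the one in
Moser's logarithmic estimate \cite{Mo}. The contribution of this note is
Lemma \ref{flux}, together with the observation that it can be applied to $u$
itself, with an explicit cutoff, in an arbitrary open set.

Section \ref{basic} lists the standard facts that we quote and proves two known
estimates. Theorem \ref{main} is proved in Section \ref{proof}, and
Section \ref{closing} comments on the hypotheses.

\section{Basic Estimates for $p$ Harmonic Functions}\label{basic}

From now on the hypotheses of Theorem \ref{main} are in force, so $p\geq n\geq2$.
When $p>n$ we set $r_0=1$. The letter $c$ denotes positive constants that depend
only on $p$, $n$ and, when $p=n$, on $\beta$. We quote the following facts from
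the general theory.

\begin{itemize}
\item[(F1)] The function $u$ is continuous in $B_0$ and vanishes on $\Gamma$.
This is Morrey's embedding if $p>n$, and the Wiener criterion if $p=n$
(\cite{GZ}, \cite[Chapter 6]{HKM}).

\item[(F2)] If $B=B(z,r)$ and $\bar B\subset B_0$, there is $h\in C(\bar B)$,
$p$ harmonic in $B$, with $h-u\in W^{1,p}_0(B)$. Since $u$ is a nonnegative
subsolution, $h\geq u$, and Caccioppoli's inequality
$\int_{B(z,r/2)}|\nabla u|^p\,dx\leq c\,r^{n-p}\max_{\bar B}u^p$ holds
\cite[Chapters 3 and 6]{HKM}.

\item[(F3)] A $p$ harmonic function $h$ is $C^1$, and is $C^\infty$ on
$\{\nabla h\neq0\}$. If $h\geq0$ is $p$ harmonic in $B(x,2r)$, then
$\max_{\bar B(x,r)}h\leq c\min_{\bar B(x,r)}h$ and
$|\nabla h(x)|\leq c\,h(x)/r$ (\cite[Chapter 6]{HKM}, \cite{D,L83,T}).
\end{itemize}

The first lemma bounds $u$ in terms of $\mu$. The estimate, and the method of
proof by harmonic replacement, come from \cite{EL}; see also \cite{KZ}.

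\begin{lemma}\label{growth}
If $z\in\Gamma$, $0<r\leq r_0$ and $\bar B(z,2r)\subset B_0$, then
\[
 \max_{\bar B(z,r)}\Bigl(\frac ur\Bigr)^{p-1}
 +\frac1{r^n}\int_{B(z,r/2)}|\nabla u|^{p-1}\,dx
 \leq c\,\frac{\mu(B(z,2r))}{r^{n-1}} .
\]
\end{lemma}

\begin{proof}
By Caccioppoli's and H\"older's inequalities it suffices to bound the first term.
Take $h$ as in (F2) for the ball $B(z,2r)$, and let $m=\min_{\bar B(z,r)}h$. By
(F3), $u\leq h\leq cm$ on $\bar B(z,r)$. The function $\phi=\min(h-u,m)$ is
continuous, lies in $W^{1,p}_0(B(z,2r))$, and equals $m$ on
$\Gamma\cap\bar B(z,r)$. Fatness when $p=n$, or Morrey's inequality when $p>n$,
gives the first inequality in
\[
 m^pr^{n-p}\leq c\int|\nabla\phi|^p\,dx
 \leq c\int\lan|\nabla h|^{p-2}\nabla h-A,\nabla\phi\ran\,dx
 \leq c\,m\,\mu(B(z,2r)).
\]
The second follows from
$|\xi-\eta|^p\leq c\,\lan|\xi|^{p-2}\xi-|\eta|^{p-2}\eta,\xi-\eta\ran$, which
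holds for $p\geq2$. For the third, use the equation for $h$, and apply \eqref{mu}
to functions in $C_0^\infty(B(z,2r))$ with values in $[0,m]$ that tend to $\phi$
in $W^{1,p}$. Thus $m^{p-1}\leq c\,r^{p-n}\mu(B(z,2r))$, as required.
\end{proof}

Let $\Omega'=\{x\in\Omega:\nabla u(x)\neq0\}$. On this open set $u$ is smooth,
the matrix $b$ in \eqref{L} is symmetric, and
\begin{equation}\label{b}
 b\nabla u=(p-1)A,\qquad
 0\leq\lan b\xi,\xi\ran\leq(p-1)|\nabla u|^{p-2}|\xi|^2\quad(\xi\in\R^n).
\end{equation}
The next lemma is due to Lewis and his coauthors, and the calculation is the one
in \cite[Section 2]{ALV1}. We need it only in the classical sense.

\begin{lemma}\label{sub}
$L\log|\nabla u|\geq0$ in $\Omega'$.
\end{lemma}

\begin{proof}
Let subscripts denote partial derivatives, and put $v=\log|\nabla u|$.
Differentiating $\nabla\cdot A=0$ gives $Lu_k=0$. Since
$\nabla v=\sum_k|\nabla u|^{-2}u_k\nabla u_k$, it follows that
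\[
 Lv=\sum_k\bigl\lan b\nabla u_k,\nabla(|\nabla u|^{-2}u_k)\bigr\ran .
\]
Fix a point of $\Omega'$ and rotate so that $\nu=e_1$ there. At this point
$b=|\nabla u|^{p-2}\operatorname{diag}(p-1,1,\dots,1)$, and
$\nabla(|\nabla u|^{-2}u_k)=\pm|\nabla u|^{-2}\nabla u_k$, with the minus sign
only for $k=1$. Hence
\[
 |\nabla u|^{4-p}Lv=(p-2)\sum_{k\geq2}u_{1k}^2+\sum_{j,k\geq2}u_{jk}^2
 -(p-1)u_{11}^2 .
\]
The equation reads $(p-1)u_{11}=-\sum_{k\geq2}u_{kk}$, so
$(p-1)^2u_{11}^2\leq(n-1)\sum_{k\geq2}u_{kk}^2$. As $n-1\leq p-1$, we get
$Lv\geq0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

The theorem will be deduced in Section \ref{end} from the following statement.

\begin{proposition}\label{prop}
Let $K\subset\Gamma$ be compact, and suppose that $r^{1-n}\mu(B(z,r))\to0$ as
$r\to0$, uniformly for $z\in K$. Then $\mu(K)=0$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop}}

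We begin with the key lemma. Supports are taken relative to $\Omega$.

\begin{lemma}\label{flux}
Let $\chi:\Omega\to[0,1]$ be locally Lipschitz, and suppose that
\begin{itemize}
\item[(a)] $\{x\in\supp\chi:|\nabla u(x)|\geq t\}$ is compact for every $t>0$;
\item[(b)] $|\nabla u|^{p-1}|\nabla\chi|$ and $u\,|\nabla u|^{p-2}|\nabla\chi|^2$
are integrable on $\Omega$.
\end{itemize}
Then $\displaystyle\int_\Omega\lan A,\nabla(\chi^2)\ran\,dx\geq0$.
\end{lemma}

\begin{proof}
By (a), $\nabla u$ is bounded on $\supp\chi$. So we may fix $M$ such that
\[
 w=\log(M/|\nabla u|)\geq1\quad\text{on }\supp\chi,
\]
where $w=\infty$ at critical points of $u$. For $N>1$ and $0<s\leq\infty$ put
\[
 g(s)=\Bigl(\frac1s-\frac1N\Bigr)^+,\qquad G(s)=\int_s^\infty g(t)\,dt .
\]
The functions $\varphi=u\chi^2g(w)$ and $\chi^2G(w)$, defined to be zero off
$\supp\chi$, vanish outside $\supp\chi\cap\{w\leq N\}$. By (a) this set is a
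compact subset of $\Omega'$. Both functions are therefore Lipschitz with compact
support in $\Omega'$.

Almost everywhere on $\supp\chi\cap\{w<N\}$ we have
\[
 \nabla\varphi=\chi^2g(w)\nabla u+2u\chi g(w)\nabla\chi-u\chi^2w^{-2}\nabla w,
\]
and $\nabla\varphi=0$ almost everywhere else. Put $\xi=\chi\nabla w/w$ and
$\eta=wg(w)\nabla\chi$, so that $|\eta|\leq|\nabla\chi|$. Using \eqref{b} and
$2\lan b\xi,\eta\ran-\lan b\xi,\xi\ran\leq\lan b\eta,\eta\ran$, we find on this
set that
\begin{align*}
 \lan b\nabla w,\nabla\varphi\ran
 &=(p-1)\chi^2g(w)\lan A,\nabla w\ran
   +u\bigl(2\lan b\xi,\eta\ran-\lan b\xi,\xi\ran\bigr)\\
 &\leq(p-1)\bigl(\chi^2g(w)\lan A,\nabla w\ran
   +u\,|\nabla u|^{p-2}|\nabla\chi|^2\bigr).
\end{align*}
Since $Lw\leq0$ by Lemma \ref{sub}, and $\varphi\geq0$, we have
$\int\lan b\nabla w,\nabla\varphi\ran\,dx\geq0$. Also, \eqref{weak} with
$\theta=\chi^2G(w)$ gives
\[
 \int\chi^2g(w)\lan A,\nabla w\ran\,dx=\int G(w)\lan A,\nabla(\chi^2)\ran\,dx .
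\]
Therefore
\begin{equation}\label{key}
 0\leq\int_{\supp\chi}G(w)\lan A,\nabla(\chi^2)\ran\,dx
 +\int_\Omega u\,|\nabla u|^{p-2}|\nabla\chi|^2\,dx .
\end{equation}
Now $G(s)=\log(N/s)-1+s/N$ for $s\leq N$. Hence $0\leq G(w)\leq\log N$ on
$\supp\chi$, and $G(w)/\log N\to1$ as $N\to\infty$ wherever $w$ is finite. Where
$w=\infty$ we have $A=0$. Divide \eqref{key} by $\log N$ and let $N\to\infty$.
The lemma follows from (b) and dominated convergence.
\end{proof}

Let $K\neq\emptyset$ be as in Proposition \ref{prop}. Write $\delta(x)=d(x,K)$
and $d(x)=d(x,\partial O)$, so that $0<d\leq\delta$ in $\Omega$. Let
$0<R\leq r_0$ be so small that $\{\delta\leq3R\}\subset B_0$, and define
\[
 \zeta=\Bigl(1-\frac\delta R\Bigr)^+\ \text{ in }\R^n,\qquad
 \chi=\zeta\cdot\min\Bigl\{1,\Bigl(\frac{100\,d}{\delta}-1\Bigr)^+\Bigr\}
 \ \text{ in }\Omega .
\]
Then $\chi$ is locally Lipschitz in $\Omega$. It is supported in the sawtooth
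region $S$, and it agrees with $\zeta$ on $\Omega\setminus T$, where
\[
 S=\{x\in\Omega:\delta\leq R,\ d\geq\delta/100\},\qquad
 T=\{x\in\Omega:\delta\leq R,\ d\leq\delta/50\}.
\]
Since $d$ and $\delta$ are $1$-Lipschitz,
\begin{equation}\label{grad}
 |\nabla\chi|+|\nabla\zeta|\leq c/\delta\quad\text{a.e. in }T,\qquad
 |\nabla\chi|\leq1/R\quad\text{a.e. in }\Omega\setminus T .
\end{equation}
The next lemma controls all the error terms.

\begin{lemma}\label{error}
With $c$ independent of $R$,
\[
 \int_T\Bigl(|\nabla u|+\frac u\delta\Bigr)^{p-1}\frac{dx}\delta
 \leq c\,\mu(\{0<\delta<3R\}).
\]
\end{lemma}

\begin{proof}
If $x\in T$ and $z\in\partial O$ is nearest to $x$, then $|x-z|\leq\delta(x)/50$.
So $z\in\Gamma$, $0<\delta(z)<2R$ and $x\in B(z,\delta(z)/40)$. Apply Vitali's
$5r$ covering lemma to these balls. We obtain points $z_j\in\Gamma$ and radii
$r_j=\delta(z_j)/4<R/2$ such that the balls $B(z_j,r_j/10)$ are disjoint and the
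balls $B(z_j,r_j/2)$ cover $T$.

On $B(z_j,2r_j)$ we have $2r_j<\delta<6r_j<3R$. Thus, if $y\in B(z_j,2r_j)$, the
ball $B(z_j,r_j/10)$ lies in $B(y,2\delta(y))$ and has radius greater than
$\delta(y)/60$. Comparing volumes, we see that $y$ belongs to at most $120^n$ of
the balls $B(z_j,2r_j)$. By Lemma \ref{growth}, the integral in question is at
most
\[
 \sum_j\frac c{r_j}\int_{B(z_j,r_j/2)}\Bigl(|\nabla u|+\frac u{r_j}\Bigr)^{p-1}dx
 \leq c\sum_j\mu(B(z_j,2r_j))\leq c\,\mu(\{0<\delta<3R\}).\qedhere
\]
\end{proof}

We now check that Lemma \ref{flux} applies to $\chi$. Condition (b) holds on $T$
by \eqref{grad} and Lemma \ref{error}. It holds on $\Omega\setminus T$ by
\eqref{grad}, because $u\in W^{1,p}(\Omega)$.

For (a), let $x\in S$ and let $z\in K$ be nearest to $x$. Use (F3) in
$B(x,d(x))\subset\Omega$, and then Lemma \ref{growth} with $r=\delta(x)$, to get
\[
 |\nabla u(x)|^{p-1}\leq c\Bigl(\frac{u(x)}{\delta(x)}\Bigr)^{p-1}
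 \leq c\,\frac{\mu(B(z,2\delta(x)))}{\delta(x)^{n-1}} .
\]
By hypothesis the right side tends to zero uniformly as $\delta(x)\to0$. So for
each $t>0$ there is $\epsilon>0$ such that the set in (a) is a closed subset of
$S\cap\{\delta\geq\epsilon\}$, which is compact. This proves (a).

Finally we use, in order, Lemma \ref{flux}, the bound \eqref{grad}, and
\eqref{mu} together with Lemma \ref{error}:
\begin{align*}
 0\leq\int_\Omega\lan A,\nabla(\chi^2)\ran\,dx
 &\leq\int_\Omega\lan A,\nabla(\zeta^2)\ran\,dx
   +c\int_T|\nabla u|^{p-1}\frac{dx}\delta\\
 &\leq-\int\zeta^2\,d\mu+c\,\mu(\{0<\delta<3R\}).
\end{align*}
As $\zeta=1$ on $K$, this gives $\mu(K)\leq c\,\mu(\{0<\delta<3R\})$. The sets on
the right have finite measure and decrease to the empty set as $R\to0$. Hence
$\mu(K)=0$. \qed

\subsection{Proof of Theorem \ref{main}}\label{end}

As in \cite{W93,ALV1}, the carrier is the Borel set
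\[
 P=\Bigl\{z\in\Gamma:\limsup_{r\to0}r^{1-n}\mu(B(z,r))>0\Bigr\}.
\]
Suppose that $\mu(\Gamma\setminus P)>0$. The lower semicontinuous functions
$z\mapsto\sup_{r<1/k}r^{1-n}\mu(B(z,r))$ decrease to zero on $\Gamma\setminus P$
as $k\to\infty$. By Egorov's theorem and inner regularity, they do so uniformly on
a compact set of positive $\mu$ measure. This contradicts Proposition \ref{prop}.
Thus $\mu$ is concentrated on $P$.

For integers $m>1/\rho$, let $P_m$ be the set of $z\in P\cap B(\hat z,\rho-1/m)$
at which the upper limit exceeds $1/m$. Given $0<\epsilon<1/(2m)$, Vitali's lemma
yields disjoint balls $B(z_j,r_j)$, with $z_j\in P_m$, $r_j<\epsilon$ and
$r_j^{n-1}<m\,\mu(B(z_j,r_j))$, such that the balls $B(z_j,5r_j)$ cover $P_m$.
Summing and letting $\epsilon\to0$, we obtain
\[
 H^{n-1}(P_m)\leq5^{n-1}m\,\mu\bigl(B(\hat z,\rho-\tfrac1{2m})\bigr)<\infty .
\]
Since $P=\bigcup_mP_m$, the proof is complete. \qed

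\section{Closing Remarks}\label{closing}

Lemma \ref{flux} uses nothing about the boundary, and it holds with the same
proof for a positive $p$ harmonic function in any open set when $p\geq n$. It is
false for $p<n$. For an example, take $u=|x|^{(p-n)/(p-1)}$ in
$\R^n\setminus\{0\}$, and let $\chi$ be a smooth nondecreasing function of $|x|$
that equals $0$ near the origin and $1$ near infinity.

Fatness is used only for (F1) and Lemma \ref{growth}. It is conjectured in
\cite{ALV1} that Theorem \ref{main} remains true for $p=n$ without this
assumption, as it does for harmonic measure in the plane by \cite{W93}. Our
argument does not settle that conjecture. Near a piece of $\Gamma$ of very small
capacity, $u$ need not be controlled by $\mu$, and the proof of Lemma \ref{error}
breaks down.

\end{document}
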